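\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.2cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\newcommand{\Pca}{\mathcal{P}}
\newcommand{\Kca}{\mathcal{K}}
\newcommand{\PvH}{\mathsf{H}}
\newcommand{\Lie}{\mathfrak{g}}
\newcommand{\Free}{\mathrm{Free}}
\newcommand{\Un}{\mathbf{1}}
\newcommand{\Sbf}{\mathbf{S}}
\newcommand{\La}{\mathtt{a}}
\newcommand{\Lb}{\mathtt{b}}
\newcommand{\tb}{\mathbf{t}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}

\title{Hilbert series and self-duality of Hopf algebras from PROs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bultel and Giraudo attached a Hopf algebra to every free PRO, and asked for its
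Hilbert series and for conditions making it self-dual. We show that self-duality
is impossible unless the PRO comes from an operad or from the mirror image of an
operad. In every other case, even the Lie algebra of primitive elements of the
dual fails to be free. The proof rests on an explicit formula for the Hilbert
series, valid for all finitely generated free PROs. We also prove that this
series, refined by generators and arities, is algebraic in the two operadic
cases and is not D-finite otherwise.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}
A PRO encodes operators with several inputs and several outputs, composed side
by side or one above the other. The elements of a free PRO are planar diagrams
called \emph{prographs}. They include planar forests, heaps of
pieces~\cite{Vie86} and, up to planar duality, bipolar
orientations~\cite{KMSW19}. Bultel and Giraudo~\cite{BG16} showed that the
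prographs of a free PRO $\Pca$ give rise to a Hopf algebra $\PvH(\Pca)$. This
extends to operators with several outputs a construction of van der Laan for
operads~\cite{vdL04}.
\smallskip

Their paper ends with two questions. The first is to compute the Hilbert series
of $\PvH(\Pca)$, which they do for forests and for heaps. Bousquet-M\'elou and
Rechnitzer~\cite{BR02} had counted connected heaps of dimers, the case of one
generator with two inputs and two outputs, and found a series that is not
D-finite (see also~\cite{Bac13} for heaps of segments). Borie~\cite{Bor17}
counted the prographs with one input and one output built from a product and a
coproduct. Cordero~\cite{Cor18} encoded prographs by lattice paths and derived
recurrences and closed formulas. Related quadrant walks are studied
in~\cite{KMSW19,BFR20}. The second question is to find conditions on $\Pca$
under which $\PvH(\Pca)$ is self-dual. Many large combinatorial Hopf algebras,
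such as those of permutations, packed words and planar forests, are free, cofree
and self-dual~\cite{Foi07,Foi12}, and Bultel and Giraudo suggest adding
$\PvH(\Pca)$ to this list by means of a bidendriform structure. We know of no
earlier result on this question.
\smallskip

Call a free PRO \emph{operadic} if all its generators have one output, or if all
its generators have one input. Our main result is that \emph{no free PRO outside
this class has a self-dual, or even a cofree, Hopf algebra}
(Theorem~\ref{thm:selfdual}). We answer the first question by an explicit
formula for every finitely generated free PRO (Theorem~\ref{thm:hilbert}). We
then show that the refined Hilbert series is D-finite if and only if it is
algebraic, if and only if the PRO is operadic (Theorem~\ref{thm:nature}). One
case of the second question remains: we do not decide the self-duality of
$\PvH(\Pca)$ when $\Pca$ comes from a free operad without unary generators.
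\smallskip

The two questions are linked as follows. If $\PvH(\Pca)$ is self-dual, the
connected prographs span a free Lie algebra, and so do those of every free
sub-PRO generated by connected prographs. The Hilbert series of a free Lie
algebra diverges at most logarithmically. We exhibit a sub-PRO generated by a
small prograph and a very wide one, and we give these two generators weights
unrelated to their sizes. Our formula then shows that the series of its
connected prographs has a pole.
\smallskip

Section~\ref{sec:background} sets up prographs, their Hopf algebra and their Lie
algebra. Section~\ref{sec:hilbert} contains the formula for the Hilbert series,
a criterion for a pole, and the classification of the D-finite cases.
Section~\ref{sec:selfdual} treats self-duality. It does not depend on
Section~\ref{subsec:nature}. Section~\ref{sec:examples} applies these results to
particular PROs, among them all the examples of~\cite{BG16}.
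\medskip

\noindent\textit{Notations.} The ground field is $\C$. A power series is
\emph{D-finite} if, in each of its variables, it satisfies a nonzero linear
differential equation with polynomial coefficients. We use the standard closure
properties of these series~\cite{Lip89}.

\section{Prographs and their algebraic structures} \label{sec:background}
This section fixes our vocabulary and collects what we need from~\cite{BG16}.

\subsection{Free PROs}
Let $G$ be a set of generators. Each $g \in G$ has a \emph{type} $(p_g,q_g)$,
meaning $p_g \geq 1$ inputs, drawn below, and $q_g \geq 1$ outputs, drawn above.
The free PRO $\Free(G)$ consists of the prographs built from the generators and
the wire by horizontal composition $x * y$ and vertical composition $x \circ y$,
in which the outputs of $y$ are plugged into the inputs of $x$. We write $\Un_n$
for $n$ parallel wires. The copies of generators in a prograph are its
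\emph{nodes}, and they are partially ordered from bottom to top along the wires.
Turning all prographs upside down gives the \emph{mirror} PRO, in which $g$ has
type $(q_g,p_g)$.

A prograph is \emph{flat} if it is a horizontal composition of wires and
generators. It is \emph{connected} if it has a node and its underlying graph is
connected. It is \emph{reduced} if it is a possibly empty horizontal composition
of connected prographs.

\begin{Lemma} \label{lem:prographs}
Let $x$ be a prograph.
\begin{enumerate}
\item The prograph $x$ is determined by its labeled nodes and by the wires
joining the numbered inputs and outputs of these nodes and of $x$.
\item The factorizations $x = y \circ z$ with $z$ flat are in bijection with the
sets of minimal nodes of $x$.
\item The prograph $x$ is in a unique way a horizontal composition of wires and
connected prographs.
\end{enumerate}
\end{Lemma}
\begin{proof}
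Write $x$ as a vertical composition of layers having one node each. If two
consecutive nodes share no wire, the inputs of the upper one and the outputs of
the lower one are disjoint nonempty intervals, so the interchange law exchanges
the two layers. Hence any set of minimal nodes can be moved into a flat bottom
layer. This layer is determined by the inputs of $x$ that these nodes use.
Removing one minimal node at a time gives (1) by induction, and (2) follows.
Finally, adding a node at the bottom merges consecutive components, which gives
(3) by induction.
\end{proof}

\subsection{The Hopf algebra and the Lie algebra of a free PRO}
For $\Pca = \Free(G)$, the Hopf algebra $\PvH(\Pca)$ has a basis $(\Sbf_x)$
indexed by the reduced prographs, with
\begin{equation}
\Sbf_x \cdot \Sbf_y = \Sbf_{x*y}, \qquad
\Delta(\Sbf_x) = \sum_{y \circ z = x}
\Sbf_{\mathrm{red}(y)} \otimes \Sbf_{\mathrm{red}(z)},
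\end{equation}
where $\mathrm{red}$ erases the wires that touch no node. As an algebra, it is
free on the connected prographs. Whenever we speak of its dual, $\PvH(\Pca)$ is
assumed to carry a connected grading with finite-dimensional components as
in~\cite{BG16}, for instance the number of nodes if $G$ is finite, and
$\PvH(\Pca)^\star$ is the graded dual. We say that $\PvH(\Pca)$ is
\emph{self-dual} if it is isomorphic to $\PvH(\Pca)^\star$, and \emph{cofree} if
$\PvH(\Pca)^\star$ is a free algebra. Self-duality thus implies cofreeness.

Let $\Lie(\Pca)$ be the vector space spanned by the connected prographs. For two
of them, set
\begin{equation} \label{equ:bracket}
x \triangleright y := \sum (\Un_i * x * \Un_j) \circ (\Un_k * y * \Un_\ell),
\qquad [x,y] := x \triangleright y - y \triangleright x,
\end{equation}
where the sum runs over the $(i,j,k,\ell)$ for which the composition is defined
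and connected. The primitive elements of $\PvH(\Pca)^\star$ are spanned by the
$\Sbf^\star_x$ with $x$ connected. For $x$ and $y$ connected, the product
$\Sbf^\star_x \cdot \Sbf^\star_y$ consists of the terms of $x \triangleright y$
and of $\Sbf^\star_{x*y} + \Sbf^\star_{y*x}$. Hence $\Lie(\Pca)$ is the Lie
algebra of primitive elements of $\PvH(\Pca)^\star$. It does not depend on the
grading, and passing to the mirror only changes the sign of the bracket.

\subsection{Generating series}
Assume that $G$ is finite and let $\tb = (t_g)_{g \in G}$ be variables. The
\emph{weight} of a prograph is the product of the $t_g$ over its nodes. Let
$P_{m,n}$ be the sum of the weights of the prographs with $m$ inputs and $n$
outputs, and let $P(u,v) := \sum_{m,n} P_{m,n} u^m v^n$. Define $C(u,v)$ and
$H(u,v)$ in the same way from the connected and from the reduced prographs. By
Lemma~\ref{lem:prographs},
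\begin{equation} \label{equ:PCH}
P = \frac{1}{1 - uv - C}, \qquad H = \frac{1}{1 - C} = \frac{P}{1 + uvP}.
\end{equation}
We call $H(u,v)$ the \emph{refined Hilbert series} of $\PvH(\Pca)$. The Hilbert
series for a grading $\omega$ is obtained by setting $u = v = 1$ and
$t_g = t^{\omega(g)}$. The substitution $u = v = 1$ makes sense in $C$ and $H$
but not in $P$, since infinitely many prographs have the same weight.

\section{The Hilbert series of a free PRO} \label{sec:hilbert}
Throughout this section, $G$ is finite. We first solve the enumeration problem,
and then study the singularities and the nature of the solution.

\subsection{An explicit formula}
We work in the ring $\Z[u,u^{-1}][[v,\tb]]$. Let $X = X(u)$ be the series
defined by
\begin{equation} \label{equ:X}
X = 1 + \sum_{g \in G} w_g, \qquad w_g := t_g \, u^{p_g - q_g} X^{p_g}.
\end{equation}
It counts planar trees in which a node labeled $g$ has $p_g$ children. Set
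\begin{equation} \label{equ:E}
E(y) := 1 - \sum_{g \in G} w_g \left(y + y^2 + \dots + y^{q_g - 1}\right),
\qquad \frac{1}{E(y)} =: \sum_{j \geq 0} e_j y^j,
\qquad \tau_m := \sum_{j > m} e_j.
\end{equation}
The series $e_j$ and $\tau_m$ have nonnegative coefficients. For $m \geq 0$, the
valuation of $\tau_m$ in $\tb$ is positive, and it tends to infinity with $m$.

\begin{Lemma} \label{lem:inversion}
For any $n \geq 0$,
\begin{equation} \label{equ:inversion}
\sum_{m \geq 0} (e_0 + \dots + e_m) \, P_{m,n} \, u^m = (uX)^n.
\end{equation}
\end{Lemma}
\begin{proof}
We begin with the inversion argument of Cartier, Foata and
Viennot~\cite{CF69,Vie86}. Let $F_{k,m}$ be the sum of the weights of the flat
prographs with $k$ inputs and $m$ outputs, each node carrying an extra factor
$-1$. By Lemma~\ref{lem:prographs}, a prograph is counted in
$\sum_m P_{m,n} F_{k,m}$ with the coefficient $\sum_J (-1)^{|J|}$, where $J$
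runs over its sets of minimal nodes. Only the prographs without nodes survive,
so that
\begin{equation} \label{equ:PF}
\sum_{m \geq 0} P_{m,n} F_{k,m} = \delta_{k,n}.
\end{equation}
A flat prograph is a sequence of wires and generators. Therefore,
by~\eqref{equ:X} and~\eqref{equ:E},
\begin{equation}
\sum_{k,m} F_{k,m} (uX)^k y^m
= \frac{1}{1 - X uy + \sum_g w_g (uy)^{q_g}}
= \frac{1}{(1 - uy) \, E(uy)}.
\end{equation}
The coefficient of $y^m$ on the right is $(e_0 + \dots + e_m) u^m$. Now
multiply~\eqref{equ:PF} by $(uX)^k$ and sum over $k$.
\end{proof}

Let $\Kca$ be the operator acting term by term on series, linear with respect to
$v$ and $\tb$, such that
\begin{equation}
\Kca(u^m) := E(1) \, \tau_m \, u^m \quad \text{for } m \geq 0,
\qquad \Kca(u^m) := 0 \quad \text{for } m < 0,
\end{equation}
and let $\Phi := E(1)/(1 - uvX)$. Both are read directly from the types of the
generators. We solve~\eqref{equ:inversion} by iteration, in the spirit of the
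compensation approach~\cite{AWZ93} and of the iterated kernel
method~\cite{BP03}.

\begin{Theorem} \label{thm:hilbert}
For any finitely generated free PRO, $P = \sum_{k \geq 0} \Kca^k \Phi$. At
$u = v = 1$, the Hilbert series is $H = 1/(1 - C)$, where
\begin{equation} \label{equ:C}
C = \frac{X - 1}{E(1) \, \bigl(1 - (X - 1) \, T\bigr)}
\qquad \text{and} \qquad
T := \sum_{m,n \geq 0} \tau_m P_{m,n}
= \frac{1}{E(1)} \sum_{k \geq 1} (\Kca^k \Phi)(1,1).
\end{equation}
\end{Theorem}
\begin{proof}
We have $e_0 + \dots + e_m = 1/E(1) - \tau_m$. Multiplying~\eqref{equ:inversion}
by $E(1) v^n$ and summing over $n$ gives $P - \Kca P = \Phi$. Since $\Kca$
raises the valuation in $\tb$, the first assertion follows.

In each monomial $\tb^\alpha u^m v^n$ of $P$ or of $\Kca^k\Phi$, we have
$m - n = \sum_g \alpha_g (p_g - q_g)$. Moreover, only finitely many $\tau_m$
contribute to a given $\tb^\alpha$. Hence the coefficient of $\tb^\alpha$ in
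$\Kca P$, or in $\Kca^k \Phi$ for $k \geq 1$, is a Laurent polynomial in $u$ and
$v$. We may thus set $u = v = 1$ in these series, and we get
$E(1) T = (\Kca P)(1,1) = \sum_{k \geq 1} (\Kca^k\Phi)(1,1)$.
By~\eqref{equ:PCH} and $P = \Phi + \Kca P$,
\begin{equation}
(1 - uv - C) \, \bigl(E(1) + (1 - uvX) \, \Kca P\bigr) = 1 - uvX.
\end{equation}
Setting $u = v = 1$ gives the expression for $C$.
\end{proof}

\subsection{A criterion for a pole}
We now set $u = v = 1$ and $t_g = c_g t$, where the $c_g$ are positive real
numbers. All our series become series in $t$. The analog of $X$ for the mirror
PRO is the series $Y$ defined by
\begin{equation}
Y = 1 + \sum_{g \in G} t_g Y^{q_g}.
\end{equation}

\begin{Proposition} \label{prop:pole}
Assume that $p_g \geq q_g$ for all $g \in G$. Let $t_* > 0$ be smaller than the
radius of convergence of $X$, and assume that $E(Y) \leq 0$ at $t = t_*$. Then
the radius of convergence $t_0$ of $C$ satisfies $0 < t_0 < t_*$, and $C$ has a
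simple pole at $t_0$.
\end{Proposition}
\begin{proof}
Let $0 < t \leq t_*$ and $S := \sum_g p_g t_g X^{p_g - 1}$.
Differentiating~\eqref{equ:X} gives $t X' (1 - S) = X - 1$, so that $S < 1$.
Consequently,
\begin{equation}
1 - \sum_g (p_g - 1) w_g = X (1 - S) > 0.
\end{equation}
Since $q_g \leq p_g$, we have $Y \leq X$ coefficientwise, and
$t_g Y^{q_g} \leq w_g$. Denote by $\bar E$ and $\bar e_j$ the analogs of $E$ and
$e_j$ for the mirror PRO. Then both
\begin{equation}
E(1) = 1 - \sum_g (q_g - 1) w_g
\qquad \text{and} \qquad
\bar E(1) = 1 - \sum_g (p_g - 1) \, t_g Y^{q_g}
\end{equation}
are positive on $[0,t_*]$.

Lemma~\ref{lem:inversion} for the mirror PRO reads
$\sum_n (\bar e_0 + \dots + \bar e_n) P_{m,n} = Y^m$. This is an identity between
series with nonnegative coefficients, so it can be evaluated at $t$. As
$1 \leq \bar e_0 + \dots + \bar e_n \leq 1/\bar E(1)$, we obtain
\begin{equation}
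\bar E(1) \, Y^m \leq \sum_{n \geq 0} P_{m,n} \leq Y^m.
\end{equation}
Hence $\bar E(1) Z \leq T \leq Z$, where $Z := \sum_m \tau_m Y^m$. Let
$t_1 \in (0,t_*]$ be the first zero of $t \mapsto E(Y)$. For $0 < t < t_1$,
\begin{equation}
Z = \sum_{j \geq 0} e_j \, \frac{Y^j - 1}{Y - 1}
= \frac{1}{Y - 1} \left(\frac{1}{E(Y)} - \frac{1}{E(1)}\right).
\end{equation}
Thus $T$ converges on $[0,t_1)$ and tends to infinity at $t_1$. The series
$(X - 1) T$ has nonnegative coefficients and no constant term. It therefore
takes the value $1$ at a unique $t_0 \in (0,t_1)$, where it is analytic with a
positive derivative. By~\eqref{equ:C}, the series $C$ converges on $[0,t_0)$ and
has a simple pole at $t_0$.
\end{proof}

\subsection{The nature of the series} \label{subsec:nature}
A free PRO that is not operadic has either a generator of type $(p,q)$ with
$p,q \geq 2$, or two generators of types $(p,1)$ and $(1,q)$ with $p,q \geq 2$.
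We examine these two situations in turn.

\subsubsection{One generator}
Let $\F$ be the completion of an algebraic closure of $\C((t))$ for the $t$-adic
absolute value. A series of $\F[[v]]$ is \emph{meromorphic} if, on every closed
disk of $\F$ centered at $0$, it is a quotient of two convergent power series.

\begin{Lemma} \label{lem:meromorphic}
A meromorphic series of $\F[[v]]$ that satisfies a nonzero linear differential
equation with coefficients in $\F[v]$ is rational.
\end{Lemma}
\begin{proof}
Its poles are zeros of the leading coefficient of the equation. After
multiplication by a polynomial, we may assume that it is an entire series
$\sum_n a_n v^n$. Its coefficients satisfy a recurrence
$\sum_{i = 0}^r R_i(n) a_{n + i} = 0$, with $R_i \in \F[n]$ and $R_0 \neq 0$.
For an integer $n$, the number $|R_i(n)|$ is at most the largest absolute value
of a coefficient of $R_i$. Since the residue field has characteristic zero,
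equality holds for all but finitely many $n$. Hence there is an $M \geq 1$ such
that, for $n$ large,
\begin{equation}
|a_n| M^n \leq \max_{1 \leq i \leq r} |a_{n + i}| M^{n + i}.
\end{equation}
As $|a_n| M^n$ tends to $0$, this forces $a_n = 0$ for $n$ large.
\end{proof}

\begin{Proposition} \label{prop:one_generator}
If $G$ consists of one generator of type $(p,q)$ with $p,q \geq 2$, then $H(u,v)$
is not D-finite.
\end{Proposition}
\begin{proof}
Up to the mirror, $p \geq q$, so that no negative power of $u$ occurs. We show
that $P(1,v)$ is meromorphic with infinitely many poles. By~\eqref{equ:PCH},
$H(1,v)$ is then meromorphic and not rational, and Lemma~\ref{lem:meromorphic}
concludes.

Put $d := q - 1$, and write $a \approx b$ when $|a/b - 1| < 1$. Let $u \in \F$
with $0 < |u| \leq 1$. Then $X \approx 1$, $E(1) \approx 1$, and
$w := X - 1 \approx t u^{p - q}$. We have $E(y) = \prod_{i = 1}^d (1 - \beta_i y)$,
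where the $\beta_i$ are the roots of $\beta^d = w (1 + \beta + \dots + \beta^{d - 1})$.
By Hensel's lemma, $\beta_i \approx \zeta^i w^{1/d}$ with $\zeta$ a primitive
$d$-th root of unity. Partial fractions give
$E(1) \tau_m = \sum_i \kappa_i \beta_i^{m + 1}$, where
\begin{equation}
\kappa_i := \frac{E(1)}{(1 - \beta_i) \prod_{j \neq i} (1 - \beta_j/\beta_i)}
\approx \frac{1}{d}.
\end{equation}
Therefore, for any $h \in \Z[u][[t]]$,
\begin{equation} \label{equ:K_roots}
(\Kca h)(u) = \sum_{i = 1}^d \kappa_i \beta_i \, h(\beta_i u),
\qquad (\beta_i u)^d \approx t u^{p - 1}.
\end{equation}
Iterating $k$ times from $u = 1$, we obtain a sum of $d^k$ terms
\begin{equation} \label{equ:level}
(\Kca^k \Phi)(1,v) = \sum_{\pi} \frac{\kappa_\pi u_\pi}{1 - \lambda_\pi v},
\qquad \kappa_\pi \approx d^{-k}, \quad \lambda_\pi \approx u_\pi, \quad
u_\pi^{d^k} \approx t^{n_k},
\end{equation}
where $n_0 = 0$ and $n_{k + 1} = d^k + (p - 1) n_k$. All the $u_\pi$ have the same
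absolute value $r_k$, and $r_{k + 1} \leq |t|^{1/d} r_k$.

The terms of~\eqref{equ:level} cannot cancel completely. Indeed, each of them
contributes a quantity $\approx d^{-k} t^{n_k}$ to the coefficient of
$v^{d^k - 1}$, which is thus $\approx t^{n_k}$. So~\eqref{equ:level} is a nonzero
rational function vanishing at infinity. It has at least one pole, and all its
poles lie on the circle $|v| = 1/r_k$. On the disk $|v| < 1/r_k$ it is bounded by
$r_k$. The circles are distinct and $r_k$ tends to $0$. Hence
$P(1,v) = \sum_k (\Kca^k\Phi)(1,v)$ is meromorphic and has a pole on each of these
circles.
\end{proof}

\subsubsection{A product and a coproduct}
We rely here on three published results.
\begin{enumerate}
\item[(A)] By planar duality, nonempty prographs are bipolar-oriented planar
maps, the nodes becoming the inner faces. The bijection of Kenyon, Miller,
Sheffield and Wilson~\cite[Section~2]{KMSW19} then sends the prographs with
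$m + 1$ inputs and $n + 1$ outputs onto the walks in $\N^2$ from $(0,m)$ to
$(n,0)$ with steps $(1,-1)$ and $(1 - p_g, q_g - 1)$. A step of the second kind
corresponds to a node labeled $g$.
\item[(B)] Consider a finite set of steps in $\Z^2$ that lies in no half-plane
and meets $\N^2$, and let $S(x,y)$ be the sum of the $x^i y^j$ over the steps
$(i,j)$. Let $c$ be the value of $S_{xy}/\sqrt{S_{xx} S_{yy}}$ at the unique
positive critical point of $S$. If $\arccos(-c)/\pi$ is irrational, then the
length generating series of the walks in $\N^2$ from the origin to itself is not
D-finite. This is established in~\cite[Section~3]{BBM21},
following~\cite{DW15,BRS14}.
\item[(C)] If a power series $A$ in one variable over a field of characteristic
zero and its reciprocal are both D-finite, then $A'/A$ is algebraic~\cite{HS85}.
\end{enumerate}

\begin{Proposition} \label{prop:two_generators}
If $G$ consists of two generators of types $(p,1)$ and $(1,q)$ with
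$p,q \geq 2$, then $H(u,v)$ is not D-finite.
\end{Proposition}
\begin{proof}
Assume that $H$ is D-finite, and give both generators the weight $t$. The
coefficient of $uv$ in $H$ is $P_{1,1} - 1$, so $P_{1,1}$ is D-finite. By (A), it
counts the closed walks from the origin for $S = x/y + x^{1 - p} + y^{q - 1}$. In
such a walk, the numbers of steps of the three kinds are in fixed proportions, so
the length is proportional to the number of nodes. At the critical point,
$x/y = (p - 1) x^{1 - p} = (q - 1) y^{q - 1}$. Calling this number $s$, we get
$x^2 S_{xx} = ps$, $y^2 S_{yy} = qs$ and $xy S_{xy} = -s$, whence
$c = -1/\sqrt{pq}$. By (B), the angle $\theta := \arccos(-c)$ is a rational
multiple of $\pi$. Then $2 \cos 2\theta = 4/(pq) - 2$ is an algebraic integer, and
$p = q = 2$.

In this last case, the walks from $(0,m)$ to $(n,0)$ with $k$ steps $(-1,0)$ are
the standard tableaux of skew shape $(k + n, k + n, k)/(m)$, and the corresponding
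prographs have $2k + n - m$ nodes. Aitken's
determinant~\cite[Corollary~7.16.3]{Sta99} expresses their number as a signed sum
of six multinomial coefficients whose arguments are affine in $k$, $m$ and $n$.
Hence $P(u,v)$ is D-finite. By~\eqref{equ:PCH}, the series
\begin{equation}
A := 1 + z^2 P(z,z) \qquad \text{and} \qquad 1/A = 1 - z^2 H(z,z)
\end{equation}
are both D-finite in $t$ over $\Q((z))$. Since
$A = 1 + z^2 + z^4 P_{1,1} + O(z^5)$, result (C) shows that
$z^{-4} A'/A = P'_{1,1} + O(z)$ is algebraic over $\Q((z))(t)$. Choose an equation
for it with coefficients in $\Q[[z]][t]$, not all divisible by $z$, and set
$z = 0$. It follows that $P'_{1,1}$ is algebraic. But the coefficient of
$t^{2k - 1}$ in $P'_{1,1}$ is
\begin{equation}
2k \cdot \frac{2 \, (3k)!}{k! \, (k + 1)! \, (k + 2)!},
\end{equation}
which is asymptotic to a positive constant times $27^k k^{-3}$. A negative
integer exponent is impossible for an algebraic series~\cite{Fla87}.
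\end{proof}

\subsubsection{Classification}

\begin{Theorem} \label{thm:nature}
For a finitely generated free PRO $\Pca$, the following are equivalent:
\begin{enumerate}
\item $\Pca$ is operadic;
\item the refined Hilbert series of $\PvH(\Pca)$ is algebraic;
\item the refined Hilbert series of $\PvH(\Pca)$ is D-finite.
\end{enumerate}
\end{Theorem}
\begin{proof}
If all the generators have one output, then $E = 1$ and $\Kca = 0$, so that
$C = uv(X - 1)$ is algebraic. The mirror exchanges $u$ and $v$. Hence (1) implies
(2), which implies (3). Finally, setting some of the $t_g$ to zero removes the
corresponding generators and preserves D-finiteness. By
Propositions~\ref{prop:one_generator} and~\ref{prop:two_generators}, (3)
implies~(1).
\end{proof}

\section{From Hilbert series to self-duality} \label{sec:selfdual}
We turn the pole of Proposition~\ref{prop:pole} into an obstruction, and we show
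that it occurs inside every free PRO that is not operadic.

\subsection{Free Lie algebras and their growth}
The two lemmas below use only classical facts on Hopf algebras and free Lie
algebras~\cite{MM65,Reu93}.

\begin{Lemma} \label{lem:cofree}
Let $A$ be a graded connected Hopf algebra that is free as an algebra. Then its
Lie algebra $\Lie$ of primitive elements is free, and so is every Lie subalgebra
of $\Lie$.
\end{Lemma}
\begin{proof}
Left ideals of a free algebra are free modules, so the trivial $A$-module has a
free resolution of length at most one. The enveloping algebra $U(\Lie)$ is a
graded Hopf subalgebra of $A$, and $A$ is a free module over it~\cite{MM65}. The
same resolution is thus free over $U(\Lie)$, and $H_2(\Lie) = 0$. As $\Lie$ is
positively graded, it is free. Its subalgebras are free by the Shirshov--Witt
theorem.
\end{proof}

\begin{Lemma} \label{lem:growth}
Let $G$ be finite, and let $\mathfrak{l}$ be a Lie algebra graded by
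$\N^G \setminus \{0\}$, with finite-dimensional components and Hilbert series
$C(\tb)$. Set $t_g = c_g t$ with $c_g > 0$. Assume that $C$ converges on
$[0,t_0)$, where $c_g t_0 \leq 1$ for all $g$. If $\mathfrak{l}$ is free, then
\begin{equation}
C \leq \log \frac{1}{1 - t/t_0} \qquad \text{for } 0 \leq t < t_0.
\end{equation}
In particular, $C$ has no pole at $t_0$.
\end{Lemma}
\begin{proof}
Since $H_2(\mathfrak{l}) = 0$, any minimal homogeneous generating set of
$\mathfrak{l}$ generates it freely. Let $W(\tb)$ be the series of such a set. By
the Poincar\'e--Birkhoff--Witt theorem,
\begin{equation} \label{equ:PBW}
\frac{1}{1 - W(\tb)} = \exp \left(\sum_{k \geq 1} \frac{C(\tb^k)}{k}\right),
\qquad \tb^k := (t_g^k)_{g \in G}.
\end{equation}
For $t < t_0$, we have $\eta := \max_g t_g < 1$ and
$C(\tb^k) \leq \eta^{k - 1} C(\tb)$. So~\eqref{equ:PBW} converges, which forces
$W < 1$. Hence $W \leq 1$ at $t_0$. As a series in $t$, $W$ has nonnegative
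coefficients and no constant term, so $W \leq t/t_0$ on $[0,t_0]$. Keeping only
the term $k = 1$ in~\eqref{equ:PBW} gives the bound.
\end{proof}

\subsection{Free sub-PROs}
A connected prograph is \emph{pointed} if it has a single maximal node, called
its \emph{top}. An \emph{occurrence} of a pointed prograph $x$ in a prograph $y$
is an injection from the nodes of $x$ to those of $y$ that preserves the labels
and sends each wire between two nodes of $x$ to a wire with the same input and
output numbers. Since $x$ is connected, an occurrence is determined by the image
of the top. A family of pointed prographs is \emph{unambiguous} if no node of any
prograph is the top of occurrences of two different members of the family.

\begin{Lemma} \label{lem:substitution}
Let $(x_h)_{h \in G'}$ be an unambiguous family of pointed prographs of
$\Free(G)$, and give to $h$ the type of $x_h$. Then the PRO morphism
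$\phi : \Free(G') \to \Free(G)$ sending $h$ to $x_h$ is injective. It induces an
injective Lie algebra morphism from $\Lie(\Free(G'))$ to $\Lie(\Free(G))$.
\end{Lemma}
\begin{proof}
The nodes of $\phi(z)$ are partitioned into blocks, one for each node of $z$, and
each block is an occurrence of some $x_h$. We recover these blocks from $\phi(z)$
one at a time. Choose a node that is maximal among those not yet assigned to a
block. It is the top of its block, because every other node of that block lies
below the top. Unambiguity determines $h$, and then the whole occurrence. Once
the blocks are known, the wires that do not come from the interior of an $x_h$
are the wires of $z$. By Lemma~\ref{lem:prographs}, $z$ is determined.

The morphism $\phi$ preserves wires and both compositions, and $\phi(z)$ is
connected if and only if $z$ is. It therefore preserves the
operation~\eqref{equ:bracket}.
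\end{proof}

\subsection{The obstruction to self-duality}

\begin{Proposition} \label{prop:not_free}
If $\La$ has type $(p,q)$ with $p,q \geq 2$, then $\Lie(\Free(\{\La\}))$ is not a
free Lie algebra.
\end{Proposition}
\begin{proof}
Up to the mirror, $p \geq q$. Fix $k \geq 2$, to be chosen large. Let
\begin{equation}
x_1 := (\La * \Un_{q - 2}) \circ (\Un_{p - 2} * \La),
\end{equation}
and let $x_2$ be the staircase of $k$ nodes in which the last input of each node
is joined to the first output of the next one. These prographs are pointed, of
types
\begin{equation}
(p_1,q_1) = (2p - 2, \, 2q - 2), \qquad
(p_2,q_2) = \bigl(k(p - 1) + 1, \, k(q - 1) + 1\bigr).
\end{equation}
The last input of the top is joined to the second output of a node in $x_1$, and
to the first output of a node in $x_2$. So the family is unambiguous. Let
$G' := \{1,2\}$ with these types. By Lemma~\ref{lem:substitution} and the
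Shirshov--Witt theorem, it is enough to prove that $\Lie(\Free(G'))$ is not free
for some $k$. This Lie algebra is graded by the numbers of nodes labeled $1$ and
$2$, and its Hilbert series is the series $C$ of $\Free(G')$ at $u = v = 1$.

We now choose the weights. For $i = 1,2$, set
\begin{equation}
\varepsilon_i := \frac{1}{4 p_i}, \qquad
X_0 := 1 + \varepsilon_1 + \varepsilon_2, \qquad
c_i := \varepsilon_i X_0^{-p_i}, \qquad t_i := c_i t.
\end{equation}
The convex function $\xi \mapsto 1 + c_1 \xi^{p_1} + c_2 \xi^{p_2} - \xi$ vanishes
at $X_0$, with derivative $1/(2X_0) - 1 < 0$. So $X_0$ is its least positive zero,
and the equation $\xi = 1 + t_1 \xi^{p_1} + t_2 \xi^{p_2}$ still has a positive
solution for $t$ slightly larger than $1$. The series $X$ is obtained by
iterating this equation, and converges to its least positive solution whenever
there is one. Hence the radius of convergence of $X$ exceeds $1$, and at $t = 1$
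we have $X = X_0$ and $w_i = \varepsilon_i$.

Still at $t = 1$, we have $Y \geq 1 + c_1 \geq 1 + \delta$, where
$\delta := 2^{-p_1}/(4 p_1)$ does not depend on $k$. Therefore
\begin{equation}
E(Y) \leq 1 - w_2 Y^{q_2 - 1} \leq 1 - \frac{(1 + \delta)^{k(q - 1)}}{4kp}.
\end{equation}
Since $q \geq 2$, this is negative for $k$ large. As $p_i \geq q_i$,
Proposition~\ref{prop:pole} applies with $t_* = 1$, and $C$ has a pole at its
radius of convergence $t_0 < 1$. Since $c_i < 1$, Lemma~\ref{lem:growth} shows that
$\Lie(\Free(G'))$ is not free.
\end{proof}

\begin{Theorem} \label{thm:selfdual}
Let $\Pca$ be a free PRO that is not operadic, or that has a generator of type
$(1,1)$. Then the Lie algebra $\Lie(\Pca)$ is not free. Consequently, whatever its
grading, $\PvH(\Pca)$ is neither cofree nor self-dual.
\end{Theorem}
\begin{proof}
If $\La$ has type $(1,1)$, then $\La$ and $\La \circ \La$ are linearly independent
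and commute, which cannot happen in a free Lie algebra.

Assume that $\Pca$ is not operadic. Then it contains a pointed prograph $x$ with
at least two inputs and two outputs: either a generator, or $\Lb \circ \La$ with
$\La$ of type $(p,1)$, $\Lb$ of type $(1,q)$ and $p,q \geq 2$. A family with one
member is unambiguous. By Lemma~\ref{lem:substitution} and
Proposition~\ref{prop:not_free}, $\Lie(\Pca)$ has a subalgebra that is not free,
so it is not free. The last assertion follows from Lemma~\ref{lem:cofree} applied
to $A = \PvH(\Pca)^\star$.
\end{proof}

\section{Examples and applications} \label{sec:examples}
We give every generator the weight $t$, and we keep the names used
in~\cite{BG16}.

\subsection{Heaps of pieces and forests of bitrees}
The PRO $\mathsf{Heap}_2$ has one generator of type $(3,3)$. At $u = v = 1$, with
$w = X - 1 = tX^3$, we have $E(y) = 1 - w(y + y^2)$ and $T = 3w + 12w^2 + O(t^3)$.
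Formula~\eqref{equ:C} gives
\begin{equation}
C = t + 5t^2 + 31t^3 + 210t^4 + \cdots,
\end{equation}
in agreement with~\cite{BG16}.

The PRO $\mathsf{FBT}_\gamma$ has two generators, of types $(\gamma + 1,1)$ and
$(1,\gamma + 1)$. The dimensions of its Hopf algebra were left open
in~\cite{BG16} for $\gamma \geq 1$, and Theorem~\ref{thm:hilbert} provides them.
For $\gamma = 1$, we have $X = 1 + tX + tX^2$, $E(y) = 1 - tXy$ and
$T = t + 4t^2 + O(t^3)$, so that
\begin{equation}
C = 2t + 8t^2 + 38t^3 + 196t^4 + \cdots, \qquad
H = 1 + 2t + 12t^2 + 78t^3 + 524t^4 + \cdots.
\end{equation}

\subsection{A generator with two outputs}
Here the formula reduces to a single sum, and Theorem~\ref{thm:nature} can be
sharpened to the Hilbert series in one variable. For $p = 2$, we recover the
series of connected heaps of dimers of~\cite{BR02}.

\begin{Proposition}
Let $G$ consist of one generator of type $(p,2)$ with $p \geq 2$. Let $u_0 := 1$,
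and let $u_{k + 1} \in t u_k \Z[[t]]$ be defined by
$u_k u_{k + 1} = t (u_k + u_{k + 1})^p$. Then the Hilbert series of
$\PvH(\Free(G))$ is
\begin{equation}
H = \frac{\Pi}{1 + \Pi}, \qquad
\Pi := \sum_{k \geq 0} \frac{u_k - u_{k + 1}}{1 - u_k - u_{k + 1}},
\end{equation}
and it is not D-finite.
\end{Proposition}
\begin{proof}
We have $E(y) = 1 - wy$, where $w = w(u)$ satisfies $w = t u^{p - 2}(1 + w)^p$.
Hence $(\Kca h)(u) = w \, h(wu)$ and $u_{k + 1} = u_k w(u_k)$. By~\eqref{equ:C},
$\Pi = -1/C$, which gives the formula.

Put $f(r) := r/(1 + r)^p$, $r_k := u_{k + 1}/u_k$ and $r := r_0$. Then $t = f(r)$
and $f(r_{k + 1}) = r_k^{p - 2} f(r_k) = f(1/r_k)$. We continue $\Pi$ as a function
of $r$ along an interval $J$. If $p = 2$, take $J := (0,1)$, where $r_k = r$. If
$p \geq 3$, take $J := (0,\infty)$. The function $f$ has a unique critical point in
$J$, a nondegenerate maximum at $1/(p - 1)$. So there is an analytic decreasing
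involution $\sigma$ of $J$ with $f \circ \sigma = f$, and $r_{k + 1} = \psi(r_k)$
for the increasing bijection $\psi(r) := \sigma(1/r)$. We have $\psi(r) < r$. For
$1/(p - 1) < r \leq p - 1$, this holds because $\psi(r) \leq 1/(p - 1)$. Otherwise,
$r$ and $\psi(r)$ lie on the same side of the maximum, and it follows from
$f(\psi(r)) = r^{p - 2} f(r)$. Moreover, $\psi$ is analytic at $0$ with
$\psi(r) = O(r^2)$. In both cases, the $r_k$ are nonincreasing, and the $u_k$ tend
to $0$ at least geometrically, uniformly on a complex neighborhood of each point
of $J$. Thus $\Pi$ is meromorphic along $J$.

Let $\xi_k := u_k + u_{k + 1}$. If $\xi_k \leq 1$, then $u_k < 1$, so that
$r_k < 1$ and $\xi_{k + 1} < \xi_k$. For $k \geq 1$, the function $\xi_k$ tends to
$0$ at the left end of $J$ and exceeds $1$ near the right end. Let $b$ be the
first point where $\xi_{k + 1} = 1$. Then $\xi_k(b) > 1$, and we let $a$ be the
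last point before $b$ where $\xi_k = 1$. On $(a,b)$, we have $\xi_j > 1$ for
$j \leq k$ and $\xi_j < 1$ for $j > k$. So $\Pi$ is continuous there, and tends to
$-\infty$ at $a$ and to $+\infty$ at $b$. It takes the value $-1$, which gives a
pole of $H$. These intervals are disjoint for different $k$, and $f$ is at most
two-to-one on $J$. The continuation of $H$ is therefore singular above infinitely
many values of $t$, and $H$ is not D-finite.
\end{proof}

\subsection{Self-duality of the known examples}
By Theorem~\ref{thm:selfdual}, the Hopf algebras of $\mathsf{Heap}_\gamma$ and
$\mathsf{FBT}_\gamma$ for $\gamma \geq 0$, and those of $\mathsf{PRF}_0$ and
$\mathsf{PRF}_\infty$, are not cofree. The same tools handle the three families of
non-free PROs of~\cite{BG16}. The Hopf algebras of $\mathsf{As}_\gamma$ and
$\mathsf{FHeap}_\gamma$ are free, with generators counted by $t/(1 - t)$ and
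$t/(1 - (\gamma + 1)t)$. These series also count the primitive elements of the
duals, and they have a pole. By Lemmas~\ref{lem:cofree} and~\ref{lem:growth},
these Hopf algebras are not cofree. Neither is that of $\mathsf{BAs}_\gamma$,
since its dual contains the dual of $\PvH(\mathsf{As}_\gamma)$.

Only the PROs $\mathsf{PRF}_\gamma$, $1 \leq \gamma < \infty$, generated by one
element of type $(\gamma + 1,1)$, are left. For $\gamma = 1$, the bidendriform
approach is ruled out as well. In a graded connected bidendriform bialgebra, the
series $(H - 1)/H^2$ counts the totally primitive elements~\cite{Foi07}. Here it
equals $C - C^2 = t + t^2 + t^3 - 6t^5 + \cdots$, which has a negative
coefficient.

\section*{Final remarks and open problems}
Allowing several inputs and several outputs at once changes both the enumeration
and the algebraic structure. The refined Hilbert series stops being D-finite, and
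the Lie algebra of connected prographs has relations although the PRO has none.
Our proof detects these relations by counting. It would be interesting to write
one down, and to know the lowest degree of a relation for a generator of type
$(p,q)$.
\smallskip

The self-duality problem for free PROs is now reduced to free operads whose
generators all have arity at least two. For these, $C = X - 1$ stays at most $1$
on its interval of convergence for any choice of weights, so our obstruction does
not apply. By~\cite{Foi12}, what has to be decided is cofreeness. The problem is
also open for general stiff PROs, the quotients of free PROs to which the
construction of~\cite{BG16} extends. Finally, we expect Theorem~\ref{thm:nature}
to hold for the Hilbert series in one variable.

\begin{thebibliography}{KMSW19}

\bibitem[AWZ93]{AWZ93} I.~Adan, J.~Wessels and W.~Zijm, A compensation approach
for two-dimensional Markov processes, \emph{Adv. in Appl. Probab.} 25 (1993).

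\bibitem[Bac13]{Bac13} A.~Bacher, Directed and multi-directed animals on the
king's lattice, arXiv:1301.1365.

\bibitem[BBM21]{BBM21} A.~Bostan, M.~Bousquet-M\'elou and S.~Melczer, Counting
walks with large steps in an orthant, \emph{J. Eur. Math. Soc.} 23 (2021);
arXiv:1806.00968.

\bibitem[BFR20]{BFR20} M.~Bousquet-M\'elou, \'E.~Fusy and K.~Raschel, Plane
bipolar orientations and quadrant walks, \emph{S\'em. Lothar. Combin.} 81 (2020).

\bibitem[BG16]{BG16} J.-P.~Bultel and S.~Giraudo, Combinatorial Hopf algebras
from PROs, \emph{J. Algebraic Combin.} 44 (2016); arXiv:1406.6903.

\bibitem[Bor17]{Bor17} N.~Borie, Three-dimensional Catalan numbers and
product-coproduct prographs, \emph{S\'em. Lothar. Combin.} 78B (2017), Art.~39.

\bibitem[BP03]{BP03} M.~Bousquet-M\'elou and M.~Petkov\v{s}ek, Walks confined in
a quadrant are not always D-finite, \emph{Theoret. Comput. Sci.} 307 (2003).

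\bibitem[BR02]{BR02} M.~Bousquet-M\'elou and A.~Rechnitzer, Lattice animals and
heaps of dimers, \emph{Discrete Math.} 258 (2002).

\bibitem[BRS14]{BRS14} A.~Bostan, K.~Raschel and B.~Salvy, Non-D-finite
excursions in the quarter plane, \emph{J. Combin. Theory Ser. A} 121 (2014).

\bibitem[CF69]{CF69} P.~Cartier and D.~Foata, \emph{Probl\`emes combinatoires de
commutation et r\'earrangements}, Lecture Notes in Math. 85, Springer, 1969.

\bibitem[Cor18]{Cor18} C.~Cordero, Enumerative combinatorics of prographs,
\emph{S\'em. Lothar. Combin.} 80B (2018), Art.~58.

\bibitem[DW15]{DW15} D.~Denisov and V.~Wachtel, Random walks in cones,
\emph{Ann. Probab.} 43 (2015).

\bibitem[Fla87]{Fla87} P.~Flajolet, Analytic models and ambiguity of context-free
languages, \emph{Theoret. Comput. Sci.} 49 (1987).

\bibitem[Foi07]{Foi07} L.~Foissy, Bidendriform bialgebras, trees, and free
quasi-symmetric functions, \emph{J. Pure Appl. Algebra} 209 (2007).

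\bibitem[Foi12]{Foi12} L.~Foissy, Free and cofree Hopf algebras,
\emph{J. Pure Appl. Algebra} 216 (2012).

\bibitem[HS85]{HS85} W.~A. Harris and Y.~Sibuya, The reciprocals of solutions of
linear ordinary differential equations, \emph{Adv. Math.} 58 (1985).

\bibitem[KMSW19]{KMSW19} R.~Kenyon, J.~Miller, S.~Sheffield and D.~B. Wilson,
Bipolar orientations on planar maps and $\mathrm{SLE}_{12}$,
\emph{Ann. Probab.} 47 (2019); arXiv:1511.04068.

\bibitem[Lip89]{Lip89} L.~Lipshitz, D-finite power series, \emph{J. Algebra} 122
(1989).

\bibitem[MM65]{MM65} J.~W. Milnor and J.~C. Moore, On the structure of Hopf
algebras, \emph{Ann. of Math.} 81 (1965).

\bibitem[Reu93]{Reu93} C.~Reutenauer, \emph{Free Lie algebras}, Oxford University
Press, 1993.

\bibitem[Sta99]{Sta99} R.~P. Stanley, \emph{Enumerative combinatorics}, vol.~2,
Cambridge University Press, 1999.

\bibitem[vdL04]{vdL04} P.~van der Laan, \emph{Operads: Hopf algebras and coloured
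Koszul duality}, Ph.D. thesis, Utrecht University, 2004.

\bibitem[Vie86]{Vie86} G.~X. Viennot, Heaps of pieces. I. Basic definitions and
combinatorial lemmas, in \emph{Combinatoire \'enum\'erative}, Lecture Notes in
Math. 1234, Springer, 1986.

\end{thebibliography}

\end{document}
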